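\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\prob{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\un{\mathbf{1}}
\def\dd{\mathrm{d}}
\def\hau{\mathcal{H}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}

\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{rem}{Remark}

\title[Singularity sets of Gaussian processes]{Singularity sets of Gaussian processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G15; Secondary 60G10, 60G17, 26A16, 28A80}

\begin{document}

\begin{abstract}
We show that a stationary Gaussian process can have multifractal sample paths, and we determine how far this phenomenon can go. For a process on the line with stationary increments and uniform regularity $H$, the times with H\"older exponent at least $h>H$ form a set of dimension at most $1-2(h-H)$, and this bound is attained. We also treat random fields, and we find the exact growth condition on the variogram that forces nowhere differentiability.
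\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\in\R^d}$ be a centered real Gaussian process with stationary increments and continuous sample paths. Its {\em H\"older exponent} $h_X(t)$ at a point $t$ is the supremum of the $h\geq 0$ such that $X_{t+u}=P(u)+O(|u|^h)$ as $u\to 0$, for some polynomial $P$. We are interested in the Hausdorff dimension of the singularity sets
\[
E_h=\{t\in\R^d \:|\: h_X(t)=h\} \qquad\text{and}\qquad E^+_h=\{t\in\R^d \:|\: h_X(t)\geq h\}.
\]
A path is {\em monofractal} if $h_X$ is constant, and {\em multifractal} if $h_X$ takes all the values in a nontrivial interval.

S.~Jaffard~\cite{Jaffard99} proved that most L\'evy processes are multifractal. For Gaussian processes with stationary increments, the known results point the other way. The exponent of Brownian motion is $1/2$ at every time, by the work of R.~Paley, N.~Wiener and A.~Zygmund~\cite{PWZ}. Irregularity at every point was later established for wide classes of processes, notably by J.-P.~Kahane~\cite{Kahane85}, T.~Kawada and N.~K\^ono~\cite{KK}, S.~Berman~\cite{Berman} and Y.~Xiao~\cite{Xiao}. These theorems need a further hypothesis, such as roughness at all small scales or local nondeterminism. When the increments are not required to be stationary, much more can happen. A.~Ayache~\cite{Ayache} found multifractional Gaussian processes whose exponent is a random function. C.~Esser, S.~Jaffard and B.~Vedel~\cite{EJV} recently built Gaussian wavelet series with the same property and computed their multifractal spectra. To our knowledge, it has remained undecided whether a Gaussian process with stationary increments must be monofractal.

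In this paper, we answer this question in the negative and we measure the extent of the failure. For instance, there is a stationary Gaussian process on the line, with a smooth spectral density, such that with probability one $\dim E_h=1/h-1$ for all $h\in[1/2,1]$. In the other direction, we bound $\dim E^+_h$ for an arbitrary process in terms of the masses that its spectral measure gives to dyadic frequency bands. For exponents up to one, this bound is optimal for every sequence of masses. On the line, the H\"older exponent never exceeds its typical value by more than $1/2$, and the gain $1/2$ does occur. Isotropic fields in dimension $d\geq 2$, by contrast, are monofractal.

We also show that Brownian motion is exactly critical for nowhere differentiability. A process whose variogram is of Brownian order or larger along a single sequence of scales is nowhere differentiable, and no weaker lower bound has this consequence.

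The mechanism is the following. The part of $X$ that comes from one frequency band is a fast oscillation multiplied by a complex Gaussian envelope. The exponent at $t$ is unusually large when all these envelopes nearly vanish at $t$. That the zeros of a Gaussian factor can improve regularity is also the idea behind~\cite{Ayache}. Here it leads to a random covering problem, since the exceptional points are those which escape all but finitely many of the sets where an envelope is large. Our upper bounds use a first moment argument in the manner of A.~Dvoretzky, P.~Erd\H{o}s and S.~Kakutani~\cite{DEK}. Our lower bounds use the multiplicative martingales which P.~Billard and J.-P.~Kahane introduced for random coverings, see~\cite[Chapter~11]{Kahane85} and~\cite{Kahane87}.

\section{Statement of the results}

We first recall the spectral description of $X$, see~\cite{Yaglom}. The variogram of $X$ has the form
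\[
\sigma^2(u)=\esp[(X_{t+u}-X_t)^2]=q(u)+\int |e^{i\xi\cdot u}-1|^2\,F(\dd\xi),
\]
where $q$ is a nonnegative quadratic form and the {\em spectral measure} $F$ is a symmetric measure on $\R^d\setminus\{0\}$ that integrates $1\wedge|\xi|^2$. Up to a random affine function, $X_t=\int(e^{i\xi\cdot t}-1)\mathcal{M}(\dd\xi)$, where $\mathcal{M}$ is a Hermitian Gaussian random measure with control measure $F$.

All logarithms are in base two, with $\log 0=-\infty$, and $x_+=\max(x,0)$. The {\em index} of a sequence $s=(s_j)_{j\geq 1}$ of nonnegative reals is $\liminf_j(-\log s_j)/j$. The {\em index $H$ of $X$} is that of the sequence $F(\{2^j\leq|\xi|\leq 2^{j+1}\})^{1/2}$. For fractional Brownian motion, $H$ is the Hurst parameter. Except in Theorem~\ref{thmdiff}, we assume that $0<H<\infty$. An inequality $\dim E\leq\alpha$ with $\alpha<0$ means that $E$ is empty.

\subsection{Size of the singularity sets}

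A {\em band} is a closed ball with center $\xi_0\neq 0$ and radius $|\xi_0|/4$. To any closed ball $B$ that avoids the origin, we attach the sequence $s^B_j=F(2^jB)^{1/2}$, whose index is at least $H$. For a sequence $s$ with positive index and for $h>0$, let
\begin{equation}\label{defC}
C_n(s,h)=2\sum_{j=1}^\infty\bigl(h\,(j\wedge n)+\log s_j\bigr)_+ .
\end{equation}
Only finitely many terms of this sum are nonzero. We then put
\[
\bar c(s,h)=\limsup_{n\to\infty}\frac{C_n(s,h)}{n} \qquad\text{and}\qquad c(s,h)=\sup_{0<h'<h}\bar c(s,h').
\]

\begin{thm}\label{thmupper}
Let $B$ be a band. With probability one, $h_X\geq H$ everywhere and, for every $h>H$,
\[
\dim E^+_h\leq d-c(s^B,h) \qquad\text{and}\qquad \dim E^+_h\leq d-2(h-H).
\]
In particular, $h_X=H$ almost everywhere and $h_X\leq H+d/2$ everywhere.
\end{thm}

There are two natural situations in which no exceptional point exists. The second one is essentially the setting of the classical results quoted above.

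\begin{thm}\label{thmmono}
Suppose either that $d\geq 2$ and $F$ is invariant under rotations, or that the lower limit defining $H$ is a limit. Then, with probability one, $h_X(t)=H$ for every $t\in\R^d$.
\end{thm}

\subsection{Multifractal stationary processes}

Our main result provides, for any prescribed masses of the bands, a family of stationary processes whose spectrum of singularities is explicit.

\begin{thm}\label{thmspec}
Let $B$ be a band, let $s$ be a sequence in $[0,1]$ with index $H\in(0,1)$ and let $\gamma\in(H,1]$. For $h\in[H,\gamma]$, let
\[
D(h)=d-\frac{\gamma}{h}\,c(s,h).
\]
There is a continuous stationary Gaussian process $X$ with the following properties.
\begin{enumerate}
\item Its spectral measure has a $C^\infty$ density, is carried by the sets $\pm 2^jB$, $j\geq 1$, and satisfies $s^B=s$. In particular, $X$ has index $H$.
\item With probability one, for every $h\in[H,\gamma]$ with $D(h)\geq 0$ and every nonempty open set $V\subseteq\R^d$,
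\[
\dim(E_h\cap V)=\dim(E_h^+\cap V)=D(h),
\]
and $\hau^{D(h)}(E_h\cap V)=\infty$ if $h>H$. For all other values of $h$, the set $E_h$ is empty.
\end{enumerate}
\end{thm}

\begin{rems}
Choosing $\gamma=h$, we see that the first bound of Theorem~\ref{thmupper} is attained for every such sequence $s$ and every $h\in(H,1]$ for which it is nonnegative.

Let $s_j=2^{-Hj}$ if $j$ is a factorial and $s_j=0$ otherwise. For $h>H$, the term of rank $j$ in~(\ref{defC}) is at most $(h-H)(j\wedge n)$, with equality if $j=n$ is a factorial, and it vanishes if $j>hn/H$. The factorials below $hn/H$, except the largest one, add up to $o(n)$. Hence $c(s,h)=2(h-H)$ and
\begin{equation}\label{example}
D(h)=d-2\gamma\Bigl(1-\frac{H}{h}\Bigr).
\end{equation}
These processes are multifractal. The example in the introduction corresponds to $d=\gamma=1$ and $H=1/2$. Since $D$ depends on $\gamma$, the masses of the bands do not by themselves determine the spectrum of singularities.
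\end{rems}

The next result concerns the second bound of Theorem~\ref{thmupper}. It allows indices and exponents larger than one.

\begin{thm}\label{thmsharp}
Let $H>0$ and $\delta\in(0,1)$ with $\delta\leq d/2$. There is a continuous stationary Gaussian process with index $H$ such that, with probability one, $E_{H+\delta}\cap V$ is nonempty and has dimension $d-2\delta$ for every nonempty open set $V$.
\end{thm}

\begin{rem}
On the line, this covers the whole range allowed by Theorem~\ref{thmupper}. For $d\geq 2$, we do not claim that the bound $d-2\delta$ is optimal when $\delta\geq 1$.
\end{rem}

\subsection{Points of differentiability}

Let $d=1$. A function in Zygmund's class of smooth functions always has points of differentiability~\cite{Zygmund}, so it is not surprising that such points may exist when $H=1$. By Theorems~\ref{thmupper} and~\ref{thmsharp}, they may in fact exist for any $H\in(1/2,1)$, and the supremum of the possible dimensions of the set that they form is $2H-1$. There are none when $H<1/2$. The transition is located exactly by our last result.

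\begin{thm}\label{thmdiff}
Let $d=1$.
\begin{enumerate}
\item\label{diff1} If $\limsup_{r\downarrow 0}\sigma^2(r)/r>0$, then $X$ is almost surely nowhere differentiable.
\item\label{diff2} Let $\ph$ be a positive function with $\ph(r)=o(r)$ as $r\downarrow 0$. There is a continuous stationary Gaussian process such that $\limsup_{r\downarrow 0}\sigma^2(r)/\ph(r)\geq 1$ and such that, with probability one, every nonempty open interval contains uncountably many points of differentiability.
\end{enumerate}
\end{thm}

\section{Upper bounds}

This section contains the proofs of Theorems~\ref{thmupper} and~\ref{thmmono}, which both follow from Proposition~\ref{prpballs} below. We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$ that does not depend on the scales $j$ and $n$, nor on the running space variable. In almost sure statements, $C$ may be random.

\subsection{Preliminary results}

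We call {\em filter} a Schwartz function $\psi$ whose Fourier transform $\hat\psi$ vanishes near the origin, and we write $\psi_j=2^{dj}\psi(2^j\,\cdot)$. Our first lemma is a form of Jaffard's two-microlocal criterion~\cite{Jaffard91}.

\begin{lem}\label{lemLP}
Let $t\in\R^d$ and $h>0$.
\begin{enumerate}
\item\label{LP1} Let $\psi$ be a filter and let $f$ satisfy $\int|f(u)|(1+|u|)^{-d-2}\dd u<\infty$. Suppose that $|f(t+u)-P(u)|\leq K|u|^h$ for $|u|\leq r$, where $P$ is a polynomial. Then, for $|t'-t|\leq r/2$ and $j\geq 1$,
\[
|f*\psi_j(t')|\leq CK\,(2^{-j}+|t'-t|)^h+C'\,2^{-(h+1)j},
\]
where $C$ depends only on $\psi$ and $h$, and $C'$ depends on neither $j$ nor $t'$.
\item\label{LP2} Let $f=\sum_{j\geq 1}f_j$, with $f_j$ smooth. Suppose that, for $|u|\leq 1$, we have $|f_j(t+u)|\lesssim 2^{-bj}$ for some $b>0$, and
\[
|\partial^\nu f_j(t+u)|\lesssim 2^{(|\nu|+\eta)j}(2^{-j}+|u|)^h
\]
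for each multi-index $\nu$ and each $\eta>0$. Then $h_f(t)\geq h$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{LP1}) All the moments of $\psi$ vanish, so we may replace $f$ by $f-P(\cdot-t)$. The integral over the ball with center $t$ and radius $r$ is at most $K\int(|t'-t|+2^{-j}|v|)^h|\psi(v)|\dd v$. Outside this ball, the distance to $t'$ is at least $r/2$, and the rapid decay of $\psi$ gives the second term.

(\ref{LP2}) Let $k$ be the largest integer less than $h$ and let $0<\eta<h-k$. Let $P_j$ be the Taylor polynomial of order $k$ of $f_j$ at $t$. The series $P=\sum_jP_j$ converges. Suppose that $2^{-n-1}<|u|\leq 2^{-n}$. By Taylor's formula,
\[
\sum_{j\leq n}|f_j(t+u)-P_j(u)|\lesssim\sum_{j\leq n}2^{-(k+1)n}2^{(k+1+\eta-h)j}\lesssim 2^{-(h-\eta)n}.
\]
Moreover, $\sum_{j>n}|P_j(u)|\lesssim\sum_{i\leq k}\sum_{j>n}2^{-in}2^{(i+\eta-h)j}\lesssim 2^{-(h-\eta)n}$, and
\[
\sum_{j>n}|f_j(t+u)|\lesssim\sum_{n<j\leq hn/b}2^{\eta j-hn}+\sum_{j>hn/b}2^{-bj}\lesssim 2^{-(h-\eta h/b)n}.
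\]
We conclude by letting $\eta\to 0$.
\end{proof}

As $\esp|X_u|\lesssim 1+|u|$, almost every path of $X$ satisfies the integrability condition in Lemma~\ref{lemLP}(\ref{LP1}). The next lemma controls the parts of $X$ with bounded spectrum.

\begin{lem}\label{lemsup}
Let $U$ be a centered stationary Gaussian field, real or complex, with $\esp|U(0)|^2\leq v^2$ and with spectrum in $\{|\xi|\leq 2^{j+1}\}$. For all $R,\eta,p>0$,
\[
\prob\Bigl(\sup_{|t|\leq R}|U(t)|>2^{\eta j}v\Bigr)\leq C\,2^{-pj},
\]
where $C$ depends only on $d$, $R$, $\eta$ and $p$.
\end{lem}

\begin{proof}
For $m>d$, the moments of order $m$ of $U(t)$ and $2^{-j}\nabla U(t)$ are at most $C_mv^m$. By Sobolev's inequality, the same holds for the supremum of $|U|$ on a cube of side $2^{-j}$. The ball is covered by $O(2^{dj})$ such cubes, so the probability is $O(2^{dj-\eta mj})$. It remains to take $m$ large.
\end{proof}

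A complex Gaussian variable $Z$ is {\em circular} if $\esp Z=\esp Z^2=0$. If $\esp|Z|^2=v^2>0$, then
\begin{equation}\label{smallball}
\prob(|Z|\leq b)=1-e^{-b^2/v^2}\leq b^2/v^2 .
\end{equation}
The square in this bound is the source of the factor $2$ in our results.

\begin{lem}\label{lemcover}
Let $s^1,\ldots,s^M$ be sequences with index at least $H$, let $h,\theta>0$ and let $L=1+2h/H$. Let $Z^l_j$ be random fields such that, for each $t$, the variables $Z^l_j(t)$ are independent circular Gaussian with $\esp|Z_j^l(t)|^2\geq(s^l_j)^2$. Let $[t]_n=2^{-\theta n}\lfloor 2^{\theta n}t\rfloor$, coordinatewise. Let $T$ be the set of all $t$ for which there is an integer $J$ such that, for all large $n$,
\begin{equation}\label{condcover}
|Z^l_j([t]_n)|\leq 2^{-h(j\wedge n)}\qquad\text{for all $l$ and all $j$ with $J\leq j\leq Ln$}.
\end{equation}
Then, with probability one, $\dim T\leq d-\Gamma/\theta$, where $\Gamma=\limsup_n\frac1n\sum_lC_n(s^l,h)$.
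\end{lem}

\begin{proof}
Fix $J$ and a bounded cube. Let $N_n$ be the number of points $[t]_n$, with $t$ in this cube, that satisfy~(\ref{condcover}). For large $n$ and $j>Ln$, we have $\log s^l_j\leq-Hj/2<-hn$, so the corresponding terms of~(\ref{defC}) vanish. The terms with $j<J$ are bounded in $n$. Independence and~(\ref{smallball}) thus give
\[
\esp N_n\lesssim 2^{d\theta n-\sum_lC_n(s^l,h)}.
\]
Let $\Gamma'<\Gamma$ and $\alpha=d-\Gamma'/\theta$. By Fatou's lemma, $\liminf_n2^{-\alpha\theta n}N_n$ is almost surely finite. Consider the points of the cube that satisfy~(\ref{condcover}) for all $n\geq n_0$. If $\alpha\geq 0$, they form a set of finite $\hau^\alpha$-measure. If $\alpha<0$, there are none, because $N_n=0$ infinitely often. We take a countable union over the cubes, $J$ and $n_0$, and we let $\Gamma'$ increase to $\Gamma$ along a sequence.
\end{proof}

\begin{prp}\label{prpballs}
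Let $B_1,\ldots,B_M$ be disjoint closed balls contained in a band and let $h>0$. With probability one,
\[
\dim\{t \:|\: h_X(t)>h\}\leq d-\limsup_{n\to\infty}\frac1n\sum_{l=1}^MC_n(s^{B_l},h).
\]
\end{prp}

\begin{proof}
Let $\xi_0$ be the center of the band and let $O$ be the open ball with center $\xi_0$ and radius $|\xi_0|/3$. The sets $\pm2^jO$ are pairwise disjoint. Choose filters $\psi^l$ such that $\hat\psi^l=1$ on $B_l$ and the functions $\hat\psi^l$ have disjoint supports in $O$. Let
\[
Z^l_j(t)=X*\psi^l_j(t)=\int\hat\psi^l(2^{-j}\xi)\,e^{i\xi\cdot t}\,\mathcal{M}(\dd\xi).
\]
The supports of these integrands and their reflections through the origin are all disjoint. Hence, for each $t$, the variables $Z_j^l(t)$ are independent and circular, and $\esp|Z^l_j(t)|^2\geq F(2^jB_l)$. We use Lemma~\ref{lemcover} with $\theta=1$. If $h<h'<h_X(t)$, Lemma~\ref{lemLP}(\ref{LP1}) gives $|Z^l_j([t]_n)|\lesssim 2^{-h'(j\wedge n)}$ for all $j$ and all large $n$. Therefore $t\in T$.
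\end{proof}

\subsection{Proof of Theorem~\ref{thmupper}}

Up to a smooth function, $X$ is the sum over $j\geq 1$ of the fields $U_j(t)=\int_{2^j\leq|\xi|<2^{j+1}}e^{i\xi\cdot t}\mathcal{M}(\dd\xi)$. By Lemma~\ref{lemsup} and the Borel--Cantelli lemma, almost surely, $|\partial^\nu U_j|\lesssim 2^{(|\nu|+\eta-H)j}$ on each bounded set, for all $\nu$ and $\eta>0$. Lemma~\ref{lemLP}(\ref{LP2}) then shows that $h_X\geq H$ everywhere.

Proposition~\ref{prpballs} with $M=1$ shows that, almost surely, $\dim\{h_X>h'\}\leq d-\bar c(s^B,h')$ for all rational $h'>0$. Letting $h'$ increase to $h$ yields the first bound.

The annulus $\{1\leq|\xi|\leq 2\}$ is covered by finitely many bands, and for one of them $s^B$ has index exactly $H$. Keeping only the term $j=n$ in~(\ref{defC}), we see that any sequence $s$ with index $H$ satisfies
\begin{equation}\label{clower}
\bar c(s,h)\geq c(s,h)\geq 2(h-H).
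\end{equation}
The second bound follows.

\subsection{Proof of Theorem~\ref{thmmono}}

Suppose first that $d\geq 2$ and $F$ is invariant under rotations, and let $M\geq 1$. If $r>0$ is small enough, every closed ball of radius $r$ centered in $\{1\leq|\xi|\leq2\}$ has $M$ disjoint rotated copies in the band with the same center. Finitely many of these balls cover the annulus, so the sequence attached to one of them has index $H$. Its rotated copies have the same sequence. By Proposition~\ref{prpballs} and~(\ref{clower}), $\dim\{h_X>h\}\leq d-2M(h-H)$ almost surely, for each $h>H$. As $M$ is arbitrary, $h_X\leq H$ everywhere.

Suppose now that the lower limit is a limit. Cover the annulus by $K$ bands and let $\eta>0$. For each large $j$, one of these bands satisfies $s_j^B\geq 2^{-(H+\eta)j}$. So there is a band $B$ which, for infinitely many $n$, satisfies this inequality for at least $n/(2K)$ integers $j\in(n/2,n]$. Then $\bar c(s^B,H+2\eta)=\infty$, and $h_X\leq H+2\eta$ everywhere by Proposition~\ref{prpballs}. In both cases, the reverse inequality $h_X\geq H$ is part of Theorem~\ref{thmupper}.

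\section{Multifractal stationary processes}

We now prove Theorems~\ref{thmspec} and~\ref{thmsharp}. Let $B$, $s$, $H$ and $\gamma$ be as in Theorem~\ref{thmspec}. After a dilation of $\R^d$, we may assume that the center $\xi_0$ of $B$ is a unit vector. We drop $s$ from the notations $C_n$, $\bar c$ and $c$.

\subsection{Presentation of the model}

We place in each band a spectral line of Mat\'ern shape with smoothness $\gamma$. Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to one on $\{|\omega|\leq 1/8\}$ and to zero outside $\{|\omega|\leq 1/4\}$. Let $\Omega_j=s_j^{-1/\gamma}\wedge 2^j$ and
\[
p_j(\omega)=b_j\,\Omega_j^{-d}\bigl(1+|\omega/\Omega_j|^2\bigr)^{-d/2-\gamma}\chi(2^{-j}\omega),
\]
where $b_j$ makes $p_j$ a probability density. Since $1\leq\Omega_j\leq 2^j$, the numbers $b_j$ stay between two positive constants. Let $W_j$, $j\geq 1$, be independent stationary circular Gaussian fields such that
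\[
\esp\bigl[W_j(t+u)\overline{W_j(t)}\bigr]=s_j^2\rho_j(u),\qquad\text{where}\quad\rho_j(u)=\int\cos(\omega\cdot u)\,p_j(\omega)\,\dd\omega .
\]
For $a\geq 0$, we define
\[
X^a_t=\sum_{j=1}^\infty 2^{1-aj}\re\bigl(W_j(t)\,e^{i2^j\xi_0\cdot t}\bigr)\qquad\text{and}\qquad X=X^0 .
\]
By Lemma~\ref{lemsup}, the series almost surely converges locally uniformly. The process $X^a$ is stationary, with spectral density
\[
\sum_j2^{-2aj}s_j^2\bigl(p_j(\xi-2^j\xi_0)+p_j(\xi+2^j\xi_0)\bigr).
\]
It has index $H+a$, and $X$ satisfies the first assertion of Theorem~\ref{thmspec}.

The widths $\Omega_j$ are chosen so that the envelopes $W_j$ decorrelate as fast as is compatible with a uniform H\"older bound of order $\gamma$. The next two lemmas make this precise.

\begin{lem}\label{lemenv}
With probability one, for each $\eta>0$, each $\nu\neq 0$ and each bounded set, we have for $t$ and $t'$ in this set
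\begin{gather*}
|W_j(t)|\lesssim 2^{\eta j}s_j,\qquad |\partial^\nu W_j(t)|\lesssim 2^{(|\nu|-\gamma+\eta)j},\\
|W_j(t')-W_j(t)|\lesssim 2^{\eta j}(2^{-j}+|t'-t|)^\gamma .
\end{gather*}
\end{lem}

\begin{proof}
Since $s_j\Omega_j^\gamma\leq 1$ and $\Omega_j\geq 1$,
\[
s_j^2\int|\omega|^{2\gamma}p_j(\omega)\,\dd\omega\lesssim\int_{|x|\leq 2^j}(1+|x|^2)^{-d/2}\,\dd x\lesssim j.
\]
As $\gamma\leq 1$, it follows that $\esp|\partial^\nu W_j(t)|^2\lesssim j\,2^{2(|\nu|-\gamma)j}$ and $\esp|W_j(t+u)-W_j(t)|^2\lesssim j|u|^{2\gamma}$. We apply Lemma~\ref{lemsup} and the Borel--Cantelli lemma to $W_j$, to $\partial^\nu W_j$, and to the $O(2^{dj})$ fields $W_j(\cdot+u)-W_j$ with $u$ in a bounded part of $2^{-j}\Z^d$. This gives the first two bounds, and the third one when $t'-t\in2^{-j}\Z^d$. The bound on the gradient removes this restriction.
\end{proof}

\begin{lem}\label{lemcorr}
We have $|\rho_j(u)|\lesssim(\Omega_j|u|)^{-1}$ for $u\neq 0$, and $1-|\rho_j(u)|\gtrsim(1\wedge\Omega_j|u|)^{2\gamma}$ for $|u|\geq 2^{-j}$.
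\end{lem}

\begin{proof}
The first bound comes from $\int|\nabla p_j|\lesssim1/\Omega_j$ and an integration by parts. Next, for any $R\in[\Omega_j,2^j]$,
\begin{equation}\label{plower}
p_j(\omega)\gtrsim\Omega_j^{2\gamma}R^{-d-2\gamma}\qquad\text{if }|\omega|\leq R/8 .
\end{equation}
Take $R=\max(\Omega_j,1/|u|)$. As $R|u|\geq 1$, the mean of $\cos(\omega\cdot u)$ on $\{|\omega|\leq R/8\}$ is bounded in absolute value by a constant less than one. Thus $1\pm\rho_j(u)=\int(1\pm\cos(\omega\cdot u))p_j(\omega)\dd\omega\gtrsim(\Omega_j/R)^{2\gamma}$.
\end{proof}

We shall also need the strict monotonicity of $D$. The function $\bar c$ is convex, as an upper limit of convex functions. It vanishes on $(0,H)$, where $C_n$ is bounded in $n$. In particular, $D(H)=d$. If $H<h'<h\leq\gamma$ and $c(h)<\infty$, convexity and~(\ref{clower}) give
\[
\bar c(h')\leq\frac{h'-H/2}{h-H/2}\,c(h)<\frac{h'}{h}\,c(h).
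\]
Writing $\bar D(h')=d-\gamma\bar c(h')/h'$, we obtain
\begin{equation}\label{strict}
D(h')\geq\bar D(h')>D(h).
\end{equation}

\subsection{Proof of Theorem~\ref{thmspec}}

For $h\in(H,\gamma]$, consider the set of points at which all the envelopes nearly vanish,
\[
R_h=\bigl\{t\in\R^d \:\bigl|\: |W_j(t)|\lesssim 2^{-(h-\eta)j}\text{ for each }\eta>0\bigr\}.
\]
The proof has three steps. Proposition~\ref{prpR} identifies $R_h$, Proposition~\ref{prpup} bounds its size, and Proposition~\ref{prplow} builds a measure on it.

\begin{prp}\label{prpR}
With probability one, for every $h\in(H,\gamma]$, we have $E_h^+=R_h$, and $h_{X^a}\geq h+a$ on $R_h$ for every $a\geq 0$.
\end{prp}

\begin{proof}
Let $t\in R_h$ and $|u|\leq 1$. As $h\leq\gamma$, Lemma~\ref{lemenv} gives
\[
|\partial^\nu W_j(t+u)|\lesssim2^{(|\nu|+\eta)j}(2^{-j}+|u|)^h
\]
for every $\nu$, including $\nu=0$. By Leibniz's rule and the inequality $2^{-aj}\leq(2^{-j}+|u|)^a$, Lemma~\ref{lemLP}(\ref{LP2}) applies to $X^a$ with the exponent $h+a$.

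Conversely, let $\psi$ be the filter used in the proof of Proposition~\ref{prpballs} for $M=1$ and $B_1=B$. Then $X*\psi_j(t)=W_j(t)e^{i2^j\xi_0\cdot t}$ almost surely for each $t$, hence for all $t$ by continuity. Lemma~\ref{lemLP}(\ref{LP1}) yields $E_h^+\subseteq R_h$.
\end{proof}

\begin{prp}\label{prpup}
With probability one, $\dim E_h^+\leq D(h)$ for every $h\in(H,\gamma]$, and $h_X\leq\gamma$ everywhere.
\end{prp}

\begin{proof}
Let $h''$ and $h'$ be rationals with $H<h''<h'<\gamma$. We apply Lemma~\ref{lemcover} to the fields $W_j$, with the exponent $h''$ and with $\theta=h'/\gamma$. Let $h\in(h',\gamma]$ and $t\in R_h$. By Lemma~\ref{lemenv}, for $j\leq Ln$,
\[
|W_j([t]_n)|\lesssim2^{-h'j}+2^{\eta j}(2^{-\gamma j}+2^{-h'n})\lesssim2^{-(h'-\eta L)(j\wedge n)} .
\]
Taking $\eta L<h'-h''$, we find that $t\in T$. Thus $\dim R_h\leq d-\gamma\bar c(h'')/h'$, and we let $h''$ and $h'$ increase to $h$.

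As $H<\gamma$, infinitely many $j$ satisfy $s_j>2^{-\gamma j}$, hence $s_j\Omega_j^\gamma=1$. Fix $M$ disjoint closed balls $B_l$ of positive radius in $\{|\xi-\xi_0|\leq1/8\}$. For those $j$, the bound~(\ref{plower}) with $R=2^j$ gives $F(2^jB_l)\gtrsim2^{-2\gamma j}$ for all $l$. By Proposition~\ref{prpballs}, $\dim\{h_X>h\}\leq d-2M(h-\gamma)$ almost surely, for each $h>\gamma$. The integer $M$ is arbitrary, so this set is empty.
\end{proof}

We turn to the lower bound. For $h\in[0,\gamma)$, say that $j$ is {\em $h$-active} if $s_j>2^{-hj}$. In this case, $\Omega_j=s_j^{-1/\gamma}$, the number $\eps_j=2^{-hj}/s_j$ is less than one, and we put
\[
Y_j^h(t)=\frac{\un_{\{|W_j(t)|\leq2^{-hj}\}}}{\prob(|W_j(t)|\leq2^{-hj})}\qquad\text{and}\qquad\kappa^h_j(u)=\frac{2}{\eps_j^2}\wedge\frac{e^{2|\rho_j(u)|}}{1-\rho_j(u)^2}.
\]
Otherwise, we put $Y_j^h=\kappa_j^h=1$. Note that no $j$ is $0$-active, that $\kappa_j^h\geq 1$ and that $\kappa^h_j$ is nondecreasing in $h$. We claim that
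\begin{equation}\label{twopoint}
\esp\bigl[Y_j^{h'}(t)\,Y_j^{h'}(t+u)\bigr]\leq\kappa_j^h(u)\qquad\text{if }0\leq h'\leq h .
\end{equation}
It is enough to treat the case where $h'=h$ and $j$ is $h$-active. The bound $2/\eps_j^2$ follows from $1-e^{-\eps_j^2}\geq\eps_j^2/2$. For the other bound, write $\rho=\rho_j(u)$. The joint density of $W_j(t)/s_j$ and $W_j(t+u)/s_j$ at $(z,z')$, divided by the product of the marginal densities, equals
\[
\frac{1}{1-\rho^2}\exp\left(\frac{2\rho\re(z\overline{z'})-\rho^2(|z|^2+|z'|^2)}{1-\rho^2}\right).
\]
The argument of the exponential is at most $(|z|^2+|z'|^2)|\rho|/(1+|\rho|)$, hence at most $2|\rho|$ when $|z|,|z'|\leq1$. This proves~(\ref{twopoint}).

Let $\mathcal{Q}$ be the set of rationals $h\in(H,\gamma)$ such that $D(h^*)\geq0$ for some $h^*\in(h,\gamma]$. Let $K^h_N=\prod_{j\geq N}\kappa_j^h$.

\begin{lem}\label{lemkernel}
Let $h\in\mathcal{Q}$ and $\eta>0$. For $0<|u|\leq1$, we have $K^h_N(u)\to1$ as $N\to\infty$, and $K_1^h(u)\lesssim|u|^{\bar D(h)-d-\eta}$.
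\end{lem}

\begin{proof}
There is $h'>h$ with $\bar c(h')<\infty$. Each $h$-active $j\in(m/2,m]$ contributes at least $(h'-h)m$ to $C_m(h')$, which is $O(m)$. So the number of such $j$ is bounded, and there are $O(\log m)$ active integers below $m$.

Let $n$ be the least positive integer with $|u|^{-\gamma}\leq2^{hn}$. For every $h$-active $j$,
\begin{equation}\label{kappabound}
\kappa_j^h(u)\lesssim2^{2(h(j\wedge n)+\log s_j)_+}.
\end{equation}
For $j\leq n$, this is the bound $2/\eps_j^2$. For $j>n$, we have $|u|\geq2^{-j}$, and Lemma~\ref{lemcorr} gives $\kappa^h_j(u)\lesssim\max(1,s_j^2|u|^{-2\gamma})$, which implies~(\ref{kappabound}).

If the active integer $j$ exceeds both $4hn/H$ and a large constant, then $s_j\leq2^{-Hj/2}$, so that $\Omega_j|u|\geq2^{(Hj/2-hn)/\gamma}\geq2^{Hj/4}$. By Lemma~\ref{lemcorr}, $\kappa_j^h(u)=1+O(2^{-Hj/4})$. This proves the first assertion, and shows that these $j$ contribute a bounded factor to $K^h_1(u)$. We apply~(\ref{kappabound}) to the $O(\log 2n)$ remaining active integers. Then $K_1^h(u)\lesssim n^{C}2^{C_n(h)}$ for some constant $C$. The second assertion follows, because $2^n\lesssim|u|^{-\gamma/h}$.
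\end{proof}

For $\alpha\in[0,d)$, let $G_\alpha$ be the Bessel kernel whose Fourier transform is $(1+|\xi|^2)^{(\alpha-d)/2}$. It is positive, and for $|u|\leq1$ it is comparable to $|u|^{-\alpha}$ if $\alpha>0$ and to $\log(2/|u|)$ if $\alpha=0$, see~\cite[Section~1.2]{AH}. For a finite signed measure $\mu$, let
\[
\|\mu\|_\alpha^2=(2\pi)^{-d}\int|\hat\mu(\xi)|^2(1+|\xi|^2)^{(\alpha-d)/2}\,\dd\xi .
\]
This Hilbert norm is nondecreasing in $\alpha$. Its square equals $\iint G_\alpha(t-t')\mu(\dd t)\mu(\dd t')$ when $\mu$ is positive, or has a bounded density with compact support. A positive measure with compact support and $\|\mu\|_\alpha<\infty$ vanishes on every set of finite $\hau^\alpha$-measure. For $\alpha>0$, this is~\cite[Theorem~8.7]{Mattila}. For $\alpha=0$, it says that $\mu$ has no atom.

\begin{prp}\label{prplow}
With probability one, for every $h\in(H,\gamma]$ with $D(h)\geq0$ and every closed dyadic cube $Q$ of diameter at most one, there is a nonzero positive measure $\mu$ whose support lies in $R_h\cap Q$ and such that $\|\mu\|_{D(h)}<\infty$.
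\end{prp}

\begin{proof}
We let the thresholds vary with the scale, in order to reach all the values of $h$ at once. A {\em schedule} is a nondecreasing sequence $\pi=(\pi_j)_{j\geq1}$ in $\mathcal{Q}\cup\{0\}$. It defines the random functions
\[
f_n^\pi=\un_Q\prod_{j=1}^nY_j^{\pi_j},\qquad n\geq0 .
\]
Consider an eventually constant schedule $\pi$, a number $h'\in\mathcal{Q}$ with $h'\geq\max\pi$ and a rational $\alpha\in(0,\bar D(h'))$. Let $\pi[N,h']$ be the schedule that agrees with $\pi$ for $j<N$ and equals $h'$ for $j\geq N$. Let
\[
\Delta_N(\pi,h',\alpha)=\sup_{n\geq N}\bigl\|f_n^{\pi[N,h']}-f_{N-1}^\pi\bigr\|_\alpha .
\]
The fields $Y_j^{\pi_j}$ are independent with mean one, so $(f^\pi_n)_n$ is a Hilbert-valued martingale for every deterministic schedule. By orthogonality of its increments, by Doob's inequality and by~(\ref{twopoint}),
\[
\esp\bigl[\Delta_N(\pi,h',\alpha)^2\bigr]\leq4\iint_{Q\times Q}G_\alpha(t-t')\,K_1^{h'}(t-t')\Bigl(1-\frac{1}{K_N^{h'}(t-t')}\Bigr)\dd t\,\dd t' .
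\]
As $\alpha<\bar D(h')$, Lemma~\ref{lemkernel} and dominated convergence show that this tends to zero as $N\to\infty$. There are countably many choices of $(Q,\pi,h',\alpha)$. Hence, with probability one, for all of them,
\begin{equation}\label{liminfDelta}
\liminf_{N\to\infty}\Delta_N(\pi,h',\alpha)=0 .
\end{equation}
The rest of the argument is deterministic. We fix an outcome for which~(\ref{liminfDelta}) and the bounds of Lemma~\ref{lemenv} hold.

Let $h$ and $Q$ be as in the statement. Pick rationals $h_m\in(H,h)$ that increase to $h$. They belong to $\mathcal{Q}$, and by~(\ref{strict}) there are rationals $\alpha_m$ with $D(h)<\alpha_m<\bar D(h_m)$. Start from the zero schedule $\pi^0$. Using~(\ref{liminfDelta}), choose successively $N_1<N_2<\cdots$ such that
\[
\Delta_{N_m}(\pi^{m-1},h_m,\alpha_m)\leq2^{-m-1}\|\un_Q\|_{D(h)},
\]
and let $\pi^m=\pi^{m-1}[N_m,h_m]$. The schedules $\pi^m$ converge to a schedule $\pi$ that agrees with $\pi^m$ for $j<N_{m+1}$. In particular, $\pi_j\to h$. Since $f^\pi_{N_1-1}=\un_Q$, the triangle inequality gives
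\[
\|f_n^\pi-\un_Q\|_{D(h)}\leq\tfrac12\|\un_Q\|_{D(h)}\qquad\text{for all }n .
\]
The kernel $G_{D(h)}$ is bounded below on the unit ball, so the positive measures $f_n^\pi(t)\dd t$ have bounded masses. Let $\mu$ be the weak limit of a subsequence. By Fatou's lemma on the Fourier side, $\|\mu-\un_Q\|_{D(h)}\leq\frac12\|\un_Q\|_{D(h)}$. Thus $\mu$ is nonzero and has finite norm.

Let $t$ be in the support of $\mu$. If $j$ is $\pi_j$-active, then for $n\geq j$ the function $f_n^\pi$ vanishes outside the closed set $\{|W_j|\leq2^{-\pi_jj}\}$, so $t$ belongs to this set. Otherwise, $|W_j(t)|\lesssim2^{\eta j}s_j\leq2^{(\eta-\pi_j)j}$ by Lemma~\ref{lemenv}. As $\pi_j\to h$, we get $t\in R_h$.
\end{proof}

We can now conclude. The assertions about $h\leq H$ are contained in Theorem~\ref{thmupper}. Proposition~\ref{prpup} gives the upper bounds, and the emptiness of $E_h$ when $h>\gamma$ or $D(h)<0$. Let $h\in(H,\gamma]$ with $D(h)\geq0$, and let $\mu$ be given by Proposition~\ref{prplow} for a cube $Q\subseteq V$. By Proposition~\ref{prpR}, its support is contained in
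\[
(E_h\cap V)\cup\bigcup_{m\geq1}E^+_{h+1/m}.
\]
By Proposition~\ref{prpup} and~(\ref{strict}), each set $E^+_{h+1/m}$ is empty or has dimension less than $D(h)$, so it is $\mu$-null. Therefore $E_h\cap V$ is not $\mu$-null, and $\hau^{D(h)}(E_h\cap V)=\infty$.

\subsection{Proof of Theorem~\ref{thmsharp}}

Let $H_0=H\wedge(1-\delta)$, $\gamma=H_0+\delta$ and $a=H-H_0$. Take $s_j=2^{-H_0j}$ if $j$ is a factorial and $s_j=0$ otherwise. The process $X^a$ has index $H$, and~(\ref{example}), with $H_0$ in place of $H$, gives $D(\gamma)=d-2\delta\geq0$.

By Propositions~\ref{prpR} and~\ref{prplow}, almost surely, every nonempty open set $V$ carries a nonzero measure $\mu$ with $\|\mu\|_{d-2\delta}<\infty$ on whose support $h_{X^a}\geq\gamma+a=H+\delta$. By Theorem~\ref{thmupper}, the set $\{h_{X^a}\geq H+\delta\}$ has dimension at most $d-2\delta$, and each set $\{h_{X^a}\geq H+\delta+1/m\}$ is $\mu$-null. So $\{h_{X^a}=H+\delta\}\cap V$ is not $\mu$-null, and it has infinite $\hau^{d-2\delta}$-measure.

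\section{Points of differentiability}

In this last section, $d=1$ and we prove Theorem~\ref{thmdiff}.

\subsection{Proof of Theorem~\ref{thmdiff}(\ref{diff1})}

Let $F_j=F(\{2^j\leq|\xi|\leq2^{j+1}\})$. We have
\[
\sigma^2(r)\lesssim r^2+\sum_{j\geq1}(1\wedge4^jr^2)F_j,
\]
so $F_j=o(2^{-j})$ would imply $\sigma^2(r)=o(r)$. Hence there are a band $B$, a constant $b>0$ and an infinite set $\mathcal{J}$ such that $F(2^jB)\geq b\,2^{-j}$ for $j\in\mathcal{J}$. Let $Z_j=X*\psi_j$ be the fields attached to $B$ in the proof of Proposition~\ref{prpballs}.

For $R\geq1$ and $\eta>0$, let $\mathcal{A}_j$ be the event that $|Z_j|\leq\eta2^{-j}$ at some point of $2^{-j}\Z\cap[-R,R]$. By~(\ref{smallball}), $\prob(\mathcal{A}_j)\leq3R\eta^2/b$ for $j\in\mathcal{J}$. If $X$ is differentiable at a point of $(-R,R)$, then Lemma~\ref{lemLP}(\ref{LP1}) applies at this point with $h=1$ and with $K$ arbitrarily small, so $\mathcal{A}_j$ occurs for all large $j$. By Fatou's lemma, this has probability at most $3R\eta^2/b$. We let $\eta\to0$, and then $R\to\infty$.

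\subsection{Proof of Theorem~\ref{thmdiff}(\ref{diff2})}

The losses $2^{\eta j}$ of the previous section are now too large, so we select the near zeros of the envelopes more carefully. Let $A$ be the convolution of a circular complex white noise with a smooth nonnegative function supported in $[0,1]$, normalized so that $\esp|A(0)|^2=1$. This process is smooth and stationary. Its covariance $\rho$ is smooth and nonnegative, vanishes outside $(-1,1)$, and satisfies $1-\rho(u)^2\gtrsim u^2$ on $[-1,1]$. Say that $u_0$ is {\em $(M,\eps)$-good} if
\[
|A(u)|\leq M(\eps+|u-u_0|)\ \text{ for all }u\in\R\qquad\text{and}\qquad|A'(u)|\leq M\ \text{ for }|u-u_0|\leq2 .
\]

\begin{lem}\label{lemgood}
For each $\eta>0$, there is $M\geq2$ with the following property. For every $\eps\in(0,1]$, any given interval of length $M/\eps$ contains an $(M,\eps)$-good point with probability at least $1-\eta$.
\end{lem}

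\begin{proof}
Let $N$ be the number of points $u_0$ of $\eps\Z$ in the interval such that $|A(u_0)|\leq\eps$. By~(\ref{smallball}), $M/4\leq\esp N\leq2M$. The events attached to two points at distance $k\eps$ are independent if $k\eps\geq1$. If $0<k\eps<1$, they both occur with probability at most $\eps^4/(1-\rho(k\eps)^2)\lesssim\eps^2/k^2$. So $N$ has variance $O(M)$, and $\prob(N\leq\esp N/2)=O(1/M)$, uniformly in $\eps$.

The process $\tilde A(u)=A(u)-\rho(u-u_0)A(u_0)$ is independent of $A(u_0)$ and vanishes at $u_0$. The supremum of $|A|$ on a unit interval has a finite second moment, so $A(u)=o(|u|)$ at infinity almost surely. The variable
\[
\Lambda(u_0)=\sup_{u\neq u_0}\frac{|\tilde A(u)|}{|u-u_0|}+\sup_{|u-u_0|\leq2}|\tilde A'(u)|
\]
is therefore almost surely finite, and its law does not depend on $u_0$. Let $N'$ be the number of points counted by $N$ such that $\Lambda(u_0)>M/2$. By independence and Markov's inequality, $\prob(N'\geq\esp N/2)\leq2\,\prob(\Lambda(0)>M/2)$. For $M$ large, we thus have $N'<N$ with probability at least $1-\eta$. If moreover $M\geq2\sup|\rho'|$, a point counted by $N$ and not by $N'$ is $(M,\eps)$-good.
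\end{proof}

Let $A_k$, $k\geq1$, be independent copies of $A$. We define $X=\sum_kU_k$, with
\[
U_k(t)=2a_k\re\bigl(A_k(\Omega_kt)\,e^{i\lambda_kt}\bigr),
\]
where the parameters are chosen inductively from $\lambda_0=1$. Given $\lambda_{k-1}$, let $\ell_k=1/(4\lambda_{k-1})$ and let $\mathcal{I}_k$ be the family of the intervals $[i\ell_k,(i+1)\ell_k]$, $i\in\Z$, that lie in $[-k,k]$. Let $M_k$ be given by Lemma~\ref{lemgood} for $\eta=2^{-k}/\#\mathcal{I}_k$. For a number $\lambda_k$ still to be chosen, put
\[
\eps_k=\Bigl(\frac{M_k}{\ell_k\lambda_k}\Bigr)^{1/2},\qquad\Omega_k=\eps_k\lambda_k,\qquad a_k=\frac{2^{-k}}{M_k\Omega_k}.
\]
The product $a_k^2\lambda_k$ does not depend on $\lambda_k$. Moreover, $\esp\sup_{[-k,k]}|U_k|\lesssim a_k(1+k\Omega_k)^{1/2}$, which tends to zero as $\lambda_k\to\infty$. Since $\ph(r)=o(r)$, we may take $\lambda_k\geq M_k/\ell_k$ so large that
\[
a_k^2\geq\ph(\pi/\lambda_k)\qquad\text{and}\qquad\esp\sup_{[-k,k]}|U_k|\leq2^{-k}.
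\]
Then $X$ is a continuous stationary Gaussian process. The covariance of $U_k$ at lag $r$ is $2a_k^2\rho(\Omega_kr)\cos(\lambda_kr)$, so that $\sigma^2(\pi/\lambda_k)\geq4a_k^2\geq\ph(\pi/\lambda_k)$.

We have $\eps_k\leq1$ and $\Omega_k\ell_k=M_k/\eps_k$. By the Borel--Cantelli lemma, almost surely, for all large $k$, each interval $I\in\mathcal{I}_k$ contains a point $t_I$ such that $\Omega_kt_I$ is $(M_k,\eps_k)$-good for $A_k$. Let $J_I=[t_I-1/\lambda_k,t_I+1/\lambda_k]$. We claim that
\begin{equation}\label{lip}
|U_k(t')-U_k(t)|\leq10\cdot2^{-k}|t'-t|\qquad\text{for all }t\in J_I\text{ and }t'\in\R .
\end{equation}
Indeed, the definition of a good point gives $|U_k(x)|\leq2\cdot2^{-k}(1/\lambda_k+|x-t_I|)$ for all $x$, which implies~(\ref{lip}) when $|t'-t|\geq1/\lambda_k$. For $|x-t_I|\leq2/\lambda_k$, it also gives
\[
|U_k'(x)|\leq2a_k(\Omega_kM_k+3\lambda_kM_k\eps_k)=8\cdot2^{-k},
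\]
which implies~(\ref{lip}) when $|t'-t|\leq1/\lambda_k$.

Let $V$ be a bounded nonempty open interval. For large $k$, it contains one of the intervals $J_I$, $I\in\mathcal{I}_k$. This interval has length $8\ell_{k+1}$, so it contains seven consecutive members of $\mathcal{I}_{k+1}$. As $1/\lambda_{k+1}\leq\ell_{k+1}$, the intervals $J_{I'}$ attached to the second and the sixth of them are disjoint and contained in $J_I$. Iterating, we obtain a Cantor set in $V$ at each point $t$ of which~(\ref{lip}) holds for all large $k$. Every $U_k$ is smooth, so dominated convergence shows that $X$ is differentiable at all these points.

\end{document}
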